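\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Rch}{\mathcal{R}_{\mathrm{ch}}}
\newcommand{\Mat}{\mathbb{M}_{2}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title[The Hirschfeld--\.Zelazko conjecture]{Application of multiplication
operators to the Hirschfeld--\.Zelazko conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H05; Secondary 47A10, 47B47}
\keywords{Spectral radius, joint spectral radius, commutativity, Kreiss
condition, multiplication operator, topological radical}

\begin{abstract}
It is proved that a complex Banach algebra is commutative if its norm is
equivalent to the spectral radius $\rho$ on each commutative subalgebra. This
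was conjectured by Hirschfeld and \.Zelazko in 1968. More generally, every
Banach algebra which is not commutative modulo its Jacobson radical contains an
element $a$ such that
\[
\rho(a)=1\quad\text{and}\quad
\sup_{|\lambda|>1}(|\lambda|-1)\Vert(\lambda-a)^{-1}\Vert=\infty;
\]
in particular, the powers of $a$ are unbounded. The proof uses two-sided
multiplication operators that are asymptotically of rank one, and a lifting of
sets of matrices that preserves the joint spectral radius.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

In 1968 Hirschfeld and \.Zelazko \cite{HZ} studied the complex Banach algebras
$A$ in which the spectral radius $\rho$ dominates the norm:
\begin{equation}
\Vert a\Vert\leq c\rho(a)\label{dom}
\end{equation}
for some constant $c$ and all $a\in A$. Such algebras are commutative (see also
Le~Page \cite{LP}), so the Gelfand transform identifies them with uniformly
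closed algebras of continuous functions.

\begin{quotation}
{\small For $a,b\in A$, the entire function $z\mapsto e^{za}be^{-za}$ is
bounded by $c\rho(b)$. By Liouville's theorem its derivative at zero, which is
$ab-ba$, vanishes.}
\end{quotation}

The conjugates of $b$ need not lie in one commutative subalgebra, and the
argument breaks down if $c$ is allowed to depend on such a subalgebra.
Hirschfeld and \.Zelazko conjectured that the conclusion survives: \textit{if
the norm and the spectral radius are equivalent on every commutative subalgebra
of $A$, then $A$ is commutative.} They also proposed a second conjecture, that
$A$ is commutative if $\rho$ is continuous and vanishes only at zero.

Aupetit investigated both conjectures in \cite{A76} (see also \cite{A79}) and
refuted the second one in \cite{A78}. The closest positive results say that
$A/\Rad(A)$ is commutative if $\rho$ is subadditive, submultiplicative or
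uniformly continuous \cite{A76b,PZ,Z}; local conditions on $\rho$ were studied
in \cite{AZ}. To the best of our knowledge, the first conjecture has remained
open.

The purpose of this paper is to prove it, and to do so under a much weaker
assumption, which involves only the powers of one element at a time. Put
\[
\kappa(a)=\sup_{|\lambda|>\rho(a)}(|\lambda|-\rho(a))\Vert(\lambda-a)^{-1}\Vert,
\]
and call $a$ a \textit{Kreiss element} if $\kappa(a)<\infty$. If (\ref{dom})
holds on the subalgebra generated by $a$, then
\begin{equation}
\Vert a^{n}\Vert\leq c\rho(a)^{n}\qquad(n\geq1),\label{pow}
\end{equation}
and (\ref{pow}) implies that $a$ is a Kreiss element.

\begin{quotation}
{\small One may take $c\geq1$. Then the Neumann series gives
\[
\Vert(\lambda-a)^{-1}\Vert\leq c\sum_{n\geq0}\rho(a)^{n}|\lambda|^{-n-1}
=c/(|\lambda|-\rho(a)).
\]}
\end{quotation}

We will show (Theorem \ref{main}) that \textit{if every element of spectral
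radius one in $A$ is a Kreiss element, then $A/\Rad(A)$ is commutative.} For
unital $A$ the algebra itself is commutative. Thus \textit{every noncommutative
unital Banach algebra has an element of spectral radius one whose powers are
unbounded.}

In the algebra $\Mat$ of complex $2\times2$ matrices such an element is the
Jordan block
\begin{equation}
J=\begin{pmatrix}1&1\\0&1\end{pmatrix}.\label{jordan}
\end{equation}
This example shows that the required elements can be rare: $\kappa$ is locally
bounded on a dense open subset of $\Mat$, so a category argument alone cannot
find them. Nor can one look for them among the elements $1+q$ with $q$
quasinilpotent, since a noncommutative Banach algebra may have no non-zero
quasinilpotents \cite{DT}.

Our approach resembles the proof of the generalized Berger--Wang formula by
Shulman and Turovskii \cite{ST} (see \cite{KST} for later developments). That
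formula concerns the \textit{joint spectral radius} \cite{RS}
\[
\rho(M)=\lim_{m\to\infty}\Vert M^{m}\Vert^{1/m}=\inf_{m}\Vert M^{m}\Vert^{1/m}
\]
of a bounded set $M$. Here $M^{m}$ consists of all products of $m$ elements of
$M$, and $\Vert M\Vert=\sup_{a\in M}\Vert a\Vert$. Their proof has two parts. A
hereditary topological radical splits off the part of the algebra that causes
no trouble. In what remains, normalized multiplication operators
$v\mapsto avb$ converge to a compact operator, and this operator yields a
contradiction.

Our proof has two similar parts. Our radical is the intersection of the kernels of the
characters; this time the quotient is harmless and one works inside the
radical. The multiplication operators are $v\mapsto e_{n}ve_{n}$, where the
$e_{n}$ are Abel means of the powers of a suitable element $x$. In \cite{ST}
compactness comes from a gap between the essential and the ordinary joint
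spectral radii. No such gap is given here. Instead we take for $x$ a point of
differentiability of $\rho$, and find that the operators are then
asymptotically of rank one. This produces a closed subalgebra with quotient
$\Mat$, from which bounded sets of positive joint spectral radius can be lifted
without changing that radius (Theorem \ref{lift}). It remains to lift $J$.

Several other ingredients have classical models. The initial category argument
is in the spirit of \cite{A76}. The rank one relation (\ref{exc}) is an analogue
of the excision of pure states of C*-algebras \cite{AAP}. The successive
approximation in Theorem \ref{lift} imitates peak interpolation in function
algebras \cite{Bi}; liftings with control of the spectral radius in C*-algebras
go back to Pedersen \cite{Pe}.

All algebras are complex, and ideals are closed and two-sided. We write
$A^{1}=\mathbb{C}\oplus A$ for the algebra obtained by adjoining a new unit to
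$A$, even when $A$ is unital, with the norm
$\Vert\lambda+a\Vert=|\lambda|+\Vert a\Vert$. Resolvents are taken in $A^{1}$.
For unital $A$, the resolvents taken in $A$ define the same Kreiss elements. A
\textit{character} is a non-zero multiplicative linear functional. Bounded sets
are assumed to be non-empty.

\section{Auxiliary results}

We start with elementary properties of $\kappa$. Recall that $\rho$ is upper
semicontinuous on every Banach algebra.

\begin{lemma}\label{elem}
Let $A$ be a Banach algebra and $a,b\in A$.
\begin{itemize}
\item[(i)] $\kappa(\mu a)=\kappa(a)$ for $\mu\neq0$, and $\kappa(a)$ has the
same value in every closed subalgebra containing $a$.
\item[(ii)] If $\kappa(a)<\infty$ and $\rho(a)=0$, then $a=0$.
\item[(iii)] If $\kappa(a)<\infty$, then
$\rho(b)\leq\rho(a)+\kappa(a)\Vert b-a\Vert$.
\item[(iv)] For each $C$, the set $\{a\in A:\kappa(a)\leq C\}$ is closed.
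\end{itemize}
\end{lemma}

\begin{proof}
(i) This is clear from the Neumann series.

(ii) The entire function $(1-za)^{-1}=\sum z^{n}a^{n}$ is bounded by
$\kappa(a)$, hence constant.

(iii) If $|\lambda|>\rho(a)+\kappa(a)\Vert b-a\Vert$, then
$\Vert(\lambda-a)^{-1}(b-a)\Vert<1$, so $\lambda-b$ is invertible.

(iv) Let $a_{n}\to a$, $\kappa(a_{n})\leq C$ and $|\lambda|>\rho(a)$. Since
$\limsup\rho(a_{n})\leq\rho(a)$, we have
\[
\Vert(\lambda-a)^{-1}\Vert=\lim_{n}\Vert(\lambda-a_{n})^{-1}\Vert
\leq\limsup_{n}\frac{C}{|\lambda|-\rho(a_{n})}\leq\frac{C}{|\lambda|-\rho(a)}.
\qedhere
\]
\end{proof}

The next lemma uses two standard facts. The function $z\mapsto\rho(a+zb)$ is
subharmonic on $\mathbb{C}$ (Vesentini's theorem, \cite[Theorem 6.4.2]{Ra}). The
value of a subharmonic function at a point equals its upper limit along any
segment ending at that point \cite[Theorem 3.8.3]{Ra}.

\begin{lemma}\label{baire}
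Suppose that $A$ has an element of non-zero spectral radius, and that all such
elements are Kreiss elements. Then $\kappa$ is bounded on some non-empty open
subset of $A$.
\end{lemma}

\begin{proof}
The set $Z=\{a\in A:\rho(a)\geq1\}$ is closed and non-empty. By Lemma
\ref{elem}(iv) and Baire's theorem, there are an open set $V$ meeting $Z$ and a
constant $C>0$ such that $\kappa\leq C$ on $V\cap Z$. Multiplying a point of
$V\cap Z$ by a number slightly greater than $1$, we get $x\in V$ with
$\rho(x)>1$. Let $U\subset V$ be an open ball with centre $x$ and radius less
than $(\rho(x)-1)/C$.

No $y\in U$ has $\rho(y)=1$, for otherwise Lemma \ref{elem}(iii) would give
\[
\rho(x)\leq1+C\Vert x-y\Vert<\rho(x).
\]
Suppose that $\rho(a)<1$ for some $a\in U$, and put $f(z)=\rho(a+z(x-a))$. As
$Z$ is closed, there is a least $t_{0}\in(0,1]$ with $f(t_{0})\geq1$. Then
\[
f(t_{0})=\limsup_{t\uparrow t_{0}}f(t)\leq1.
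\]
So $f(t_{0})=1$, which has just been excluded. Therefore $U\subset Z$, and
$\kappa\leq C$ on $U$.
\end{proof}

We also need the infinite-dimensional form of Rademacher's theorem, due to
Aronszajn, Christensen and Mankiewicz; see \cite[Theorem 6.42]{BL}.

\begin{lemma}\label{rade}
Let $f$ be a real Lipschitz function on a non-empty open subset $U$ of a
separable real Banach space $X$. Then there are $x\in U$ and a bounded
real-linear functional $\ell$ on $X$ such that
\begin{equation}
\lim_{t\to0}\frac{f(x+tv)-f(x)}{t}=\ell(v)\label{gat}
\end{equation}
for every $v\in X$.
\end{lemma}

The quotients in (\ref{gat}) are Lipschitz in $v$ with a common constant. Hence
the convergence is uniform on compact subsets of $X$.

\section{A radical and multiplication operators}

\subsection{The radical $\Rch$}

Denote by $\Rch(A)$ the intersection of the kernels of all characters of $A$;
if there are none, then $\Rch(A)=A$. This is an ideal containing all
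commutators. The following simple lemma says that $\Rch$ is a hereditary
topological radical in the sense of \cite{Dix,ST}.

\begin{lemma}\label{rad}
Let $A$ be a Banach algebra.
\begin{itemize}
\item[(i)] $\Rch(A/\Rch(A))=0$.
\item[(ii)] A continuous homomorphism of $A$ onto a Banach algebra $B$ maps
$\Rch(A)$ into $\Rch(B)$.
\item[(iii)] $\Rch(I)=I\cap\Rch(A)$ for every ideal $I$ of $A$. In particular,
the algebra $\Rch(A)$ has no characters.
\end{itemize}
\end{lemma}

\begin{proof}
Characters of $A$ factor through $A/\Rch(A)$, and characters of $B$ pull back
to characters of $A$. This gives (i) and (ii).

A character of $A$ restricts to a character of $I$ or to zero. So for (iii) it
is enough to extend a character $\chi$ of $I$ to $A$. Choose $u\in I$ with
$\chi(u)=1$. For $a,b\in A$ we have $\chi(ua)=\chi(uau)=\chi(au)$, and
\[
\chi(uab)=\chi(uabu)=\chi(ua)\chi(bu)=\chi(ua)\chi(ub).
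\]
Thus $a\mapsto\chi(ua)$ is the required extension.
\end{proof}

\subsection{Multiplication operators of asymptotic rank one}

Asymptotic relations are conveniently written in the Banach algebra
\[
Q=\ell^{\infty}(A^{1})/c_{0}(A^{1}),
\]
where the class of a bounded sequence $(v_{n})$ has norm
$\limsup\Vert v_{n}\Vert$. We identify the elements of $A^{1}$ with the classes
of constant sequences.

\begin{proposition}\label{rankone}
Let $A\neq0$ be a separable Banach algebra such that $\kappa$ is bounded on a
non-empty open subset of $A$. Then there are $x\in A$, a bounded linear
functional $\varphi$ on $A^{1}$ with $\varphi(1)=\varphi(x)=1$, and a bounded
sequence $(e_{n})$ in $A^{1}$, whose class $\ee\in Q$ satisfies
\begin{gather}
\ee^{2}\neq0,\qquad\rho(\ee)\leq1,\label{size}\\
x\ee=\ee,\qquad e_{n}\ee=\ee\quad\text{for each fixed }n,\label{fix}\\
\ee v\ee=\varphi(v)\ee^{2}\quad\text{for all }v\in A^{1}.\label{exc}
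\end{gather}
\end{proposition}

\begin{proof}
Let $\kappa\leq C$ on a non-empty open set $U$ with $0\notin U$. By Lemma
\ref{elem}, $\rho$ is positive and Lipschitz on $U$. Lemma \ref{rade} gives a
point $x\in U$ at which (\ref{gat}) holds for $f=\rho$. These properties persist
when $U$ and $x$ are multiplied by the same non-zero complex number. So we may
assume that $\rho(x)=1$ and that $1$ belongs to the spectrum of $x$.

Write $\ell=\operatorname{Re}\varphi$ with $\varphi$ complex-linear. Since
$\rho(x+zx)=|1+z|$, we have $\varphi(x)=1$. Extend $\varphi$ to $A^{1}$ by
$\varphi(1)=1$, and put
\[
t_{n}=1/n,\qquad e_{n}=t_{n}(1+t_{n}-x)^{-1}.
\]
Then $\Vert e_{n}\Vert\leq C$. The spectrum of $e_{n}$ contains $1$, whence
$\Vert e_{n}^{2}\Vert\geq1$ and $\ee^{2}\neq0$.

Let $|\mu|>1$ and $\lambda_{n}=1+t_{n}-t_{n}/\mu$. Then
$|\lambda_{n}|-1\geq t_{n}(1-1/|\mu|)$ and
\[
\mu-e_{n}=\mu(\lambda_{n}-x)(1+t_{n}-x)^{-1}.
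\]
Therefore $\mu-e_{n}$ has the inverse
\[
\mu^{-1}\left(1+t_{n}\mu^{-1}(\lambda_{n}-x)^{-1}\right),
\]
whose norm is at most $1+C/(|\mu|-1)$. So $\mu-\ee$ is invertible in $Q$, and
(\ref{size}) is proved.

The identity
\[
(1-x)e_{n}=t_{n}(1-e_{n})
\]
shows that $(1-x)\ee=0$. For fixed $n$ it also shows that
$1-e_{n}=t_{n}^{-1}e_{n}(1-x)$, whence $(1-e_{n})\ee=0$. This is (\ref{fix}).

To prove (\ref{exc}), suppose first that $v\in A$ and $\varphi(v)=0$. Then
$\ell$ vanishes on the compact set $\{zv:|z|=1\}$, so that
\[
\rho(x+zv)=1+o(|z|)\qquad(z\in\mathbb{C},\ z\to0).
\]
Fix $r>0$. If $n$ is large enough, then $x+zv\in U$ and
$\rho(x+zv)\leq1+t_{n}/2$ for all $|z|\leq rt_{n}$. The function
\[
F(z)=(1+t_{n}-x-zv)^{-1}
\]
is then holomorphic near this closed disc and bounded on it by $2C/t_{n}$. Its
derivative at zero is the result of a two-sided multiplication:
\[
F^{\prime}(0)=F(0)vF(0)=t_{n}^{-2}e_{n}ve_{n}.
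\]
By Cauchy's inequality,
\[
\Vert e_{n}ve_{n}\Vert\leq t_{n}^{2}\cdot\frac{2C}{t_{n}}\cdot\frac{1}{rt_{n}}
=\frac{2C}{r}.
\]
Since $r$ is arbitrary, $\ee v\ee=0$.

The equality (\ref{exc}) is trivial for $v=1$, and for $v=x$ it follows from
(\ref{fix}). Together with $A\cap\ker\varphi$, these two elements span $A^{1}$.
\end{proof}

\section{Main results}

\subsection{A subalgebra with quotient $\Mat$}

In this subsection and the next one we assume that $A\neq0$ is separable and
has no characters, and that $\kappa$ is bounded on a non-empty open subset of
$A$. We fix $x$, $\varphi$ and $(e_{n})$ as in Proposition \ref{rankone}.

It follows from (\ref{size})--(\ref{exc}) that $\varphi(vx)=\varphi(v)$ for all
$v\in A^{1}$. The restriction of $\varphi$ to $A$ is non-zero, so it is not
multiplicative. Choose $a,b\in A$ with
\[
\gamma=\varphi(ab)-\varphi(a)\varphi(b)\neq0,
\]
and put
\[
u_{1}=x,\qquad u_{2}=b-\varphi(b)x,\qquad w_{1}=1,\qquad
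w_{2}=\gamma^{-1}(a-\varphi(a)).
\]
Then $u_{1},u_{2}\in A$ and $\varphi(w_{i}u_{j})=\delta_{ij}$. Hence
\begin{equation}
\ee w_{i}u_{j}\ee=\delta_{ij}\ee^{2}.\label{units}
\end{equation}
For fixed $n$, (\ref{fix}) gives
\[
(e_{n}w_{i}u_{j}-\delta_{ij})\ee=(e_{n}w_{i}u_{j}e_{n}-\delta_{ij}e_{n}^{2})\ee.
\]
Together with (\ref{units}) this shows that
\begin{equation}
\lim_{n\to\infty}\Vert(e_{n}w_{i}u_{j}-\delta_{ij})\ee\Vert=0.\label{strong}
\end{equation}

Let us say that $y\in A$ \textit{represents} a matrix $K=(k_{ij})\in\Mat$ if
\begin{equation}
yu_{j}\ee=\sum_{i}k_{ij}u_{i}\ee\qquad(j=1,2).\label{rep}
\end{equation}
Multiplying (\ref{rep}) on the left by $\ee w_{i}$, we see that necessarily
$k_{ij}=\varphi(w_{i}yu_{j})$. If $y$ represents $K$ and $y^{\prime}$ represents
$K^{\prime}$, then $yy^{\prime}$ represents $KK^{\prime}$. So the elements that
represent matrices form a closed subalgebra $B$ of $A$, and
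\[
\pi(y)=\left(\varphi(w_{i}yu_{j})\right)_{i,j}
\]
defines a continuous homomorphism $\pi:B\to\Mat$. By a \textit{section} we mean
a linear map $\sigma:\Mat\to B$ such that $\pi(\sigma(K))=K$ for all $K$.

Define linear maps $\tau_{n}:\Mat\to A$ by
\[
\tau_{n}(K)=\sum_{i,j}k_{ij}u_{i}e_{n}w_{j}.
\]

\begin{lemma}\label{sect}
There are sections $\sigma_{n}$ with $\Vert\sigma_{n}-\tau_{n}\Vert\to0$. In
particular, $\pi$ is surjective.
\end{lemma}

\begin{proof}
Fix $K\in\Mat$. For $y\in A$, put
\[
d_{j}(y)=yu_{j}-\sum_{i}k_{ij}u_{i}\in A,\qquad
\Delta(y)=\Vert d_{1}(y)\ee\Vert+\Vert d_{2}(y)\ee\Vert.
\]
The function $\Delta$ is continuous, and it vanishes exactly on the elements
representing $K$. Let $L=\max_{j}\Vert w_{j}\Vert$. We claim that each $y\in A$
lies within distance $4L\Delta(y)$ of such an element.

Suppose that $\Delta(y)>0$, and consider
\[
y^{\prime}=y-\sum_{j}d_{j}(y)e_{m}w_{j}.
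\]
By the definition of the norm in $Q$, we have
$\Vert y^{\prime}-y\Vert\leq2L\Delta(y)$ for large $m$. Moreover,
\[
d_{l}(y^{\prime})=-\sum_{j}d_{j}(y)(e_{m}w_{j}u_{l}-\delta_{jl}),
\]
so $\Delta(y^{\prime})\leq\Delta(y)/2$ for large $m$, by (\ref{strong}). Repeat
this step, stopping if $\Delta$ becomes zero. The corrections have total norm
at most $4L\Delta(y)$, and $\Delta$ vanishes at the limit. The claim follows.

Now
\[
d_{l}(\tau_{n}(K))=\sum_{i,j}k_{ij}u_{i}(e_{n}w_{j}u_{l}-\delta_{jl}),
\]
whence $\Delta(\tau_{n}(K))\to0$, again by (\ref{strong}). For each of the four
matrix units $K$, choose an element $\sigma_{n}(K)$ representing $K$ within
distance $4L\Delta(\tau_{n}(K))$ of $\tau_{n}(K)$. Then extend $\sigma_{n}$ by
linearity.
\end{proof}

\subsection{Lifting of the joint spectral radius}

We fix the sections $\sigma_{n}$ and put $D=\sup_{n}\Vert\sigma_{n}\Vert<\infty$.
A section will be improved by taking its convex combination with $\sigma_{n}$.
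It is essential that the number $\eta$ in the next lemma does not depend on $n$.

\begin{lemma}\label{step}
Let $N\subset\Mat$ be a bounded set with $\rho(N)\leq1$. Let $\sigma$ be a
section, and let $0\leq\theta<1$ satisfy $\theta\rho(\sigma(N))\leq1$. Put
\[
\sigma_{n}^{\prime}=\theta\sigma+(1-\theta)\sigma_{n}.
\]
Then for every $q>1$ there are $\eta>0$ and $n_{0}$ with the following
property: if $n\geq n_{0}$ and $\psi:\Mat\to A$ is a linear map with
$\Vert\psi-\sigma_{n}^{\prime}\Vert\leq\eta$, then $\rho(\psi(N))\leq q$.
\end{lemma}

\begin{proof}
For $K\in\Mat$ and $h\in\ee Q$, write
\[
T(K,h)=\sum_{i,j}k_{ij}u_{i}hw_{j}.
\]
By (\ref{rep}) and (\ref{units}),
\[
\sigma(K)T(K^{\prime},h)=T(KK^{\prime},h),\qquad
T(K,\ee)T(K^{\prime},h)=T(KK^{\prime},\ee h).
\]
By Lemma \ref{sect}, the class of the sequence $(\sigma_{n}^{\prime}(K))$ in $Q$
is
\[
S(K)=\theta\sigma(K)+(1-\theta)T(K,\ee).
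\]
Let $g=\theta+(1-\theta)\ee$. Then $\rho(g)\leq1$ by (\ref{size}), the element
$gh$ belongs to $\ee Q$, and
\begin{equation}
S(K)T(K^{\prime},h)=T(KK^{\prime},gh).\label{mult}
\end{equation}

Take $K_{1},\dots,K_{m}\in N$, and put $S_{j}=S(K_{j})$,
$Y_{j}=\theta\sigma(K_{j})$. Using (\ref{mult}), we obtain
\begin{align*}
S_{1}\cdots S_{m}-Y_{1}\cdots Y_{m}
&=\sum_{j=1}^{m}S_{1}\cdots S_{j-1}(S_{j}-Y_{j})Y_{j+1}\cdots Y_{m}\\
&=(1-\theta)\sum_{j=1}^{m}T(K_{1}\cdots K_{j},g^{j-1}\ee)\,Y_{j+1}\cdots Y_{m}.
\end{align*}
For any $s>1$, each of the sequences $\Vert N^{j}\Vert$, $\Vert g^{j}\Vert$ and
$\Vert(\theta\sigma(N))^{j}\Vert$ is $O(s^{j})$. Hence
$\Vert S(N)^{m}\Vert=O(ms^{2m})$, and therefore
\[
\rho(S(N))\leq1.
\]

Given $q>1$, choose $m$ and $\varepsilon>0$ such that
\[
\Vert S(N)^{m}\Vert+3\varepsilon\leq q^{m}.
\]
The expression $\Vert\psi(K_{1})\cdots\psi(K_{m})\Vert$ is a Lipschitz function
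of $(\psi,K_{1},\dots,K_{m})$ on bounded sets. The maps $\sigma_{n}^{\prime}$
are uniformly bounded, and $N$ is precompact. So there are $\eta>0$ and a finite
set $N_{0}\subset N$, both independent of $n$, such that
\[
\Vert\psi(N)^{m}\Vert\leq\Vert\sigma_{n}^{\prime}(N_{0})^{m}\Vert+2\varepsilon
\]
whenever $\Vert\psi-\sigma_{n}^{\prime}\Vert\leq\eta$. Since $N_{0}$ is finite,
there is $n_{0}$ such that
\[
\Vert\sigma_{n}^{\prime}(N_{0})^{m}\Vert\leq\Vert S(N)^{m}\Vert+\varepsilon
\qquad(n\geq n_{0}).
\]
For these $n$ and $\psi$ we get
$\rho(\psi(N))\leq\Vert\psi(N)^{m}\Vert^{1/m}\leq q$.
\end{proof}

\begin{theorem}\label{lift}
Let $A\neq0$ be a separable Banach algebra without characters, such that
$\kappa$ is bounded on a non-empty open subset of $A$. Then there are a closed
subalgebra $B\subset A$ and a continuous surjective homomorphism
$\pi:B\to\Mat$ with the following property. For every bounded set
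$N\subset\Mat$ with $\rho(N)>0$, there is a linear right inverse $\psi$ of $\pi$
such that
\[
\rho(\psi(N))=\rho(N).
\]
\end{theorem}

\begin{proof}
Take $B$ and $\pi$ as above. We may assume that $\rho(N)=1$. We will construct
sections $\psi_{k}$ of norm at most $D$ and numbers $\eta_{k}>0$ such that, for
all $k\geq1$,
\begin{itemize}
\item[(a)] $\rho(\psi(N))\leq1+1/k$ for every linear map $\psi:\Mat\to A$ with
$\Vert\psi-\psi_{k}\Vert\leq\eta_{k}$;
\item[(b)] $\rho(\psi_{k}(N))\leq1+\eta_{k}/(4D)$;
\item[(c)] $\eta_{k+1}\leq\eta_{k}/2$ and
$\Vert\psi_{k+1}-\psi_{k}\Vert\leq\eta_{k}/2$.
\end{itemize}

At step $k=1$ put $\sigma=\sigma_{1}$ and $\theta=0$. At step $k>1$ put
\[
\sigma=\psi_{k-1},\qquad\theta=\left(1+\eta_{k-1}/(4D)\right)^{-1}.
\]
In both cases Lemma \ref{step} applies; for $k>1$ this is due to (b). Use it
first with $q=1+1/k$, and let $\eta_{k}$ be the resulting number $\eta$. If
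$k>1$, decrease it so that $\eta_{k}\leq\eta_{k-1}/2$. Then use the lemma again
with $q=1+\eta_{k}/(4D)$. For all sufficiently large $n$, the section
$\psi_{k}=\sigma_{n}^{\prime}$ satisfies both (a) and (b). Its norm is at most
$D$ by convexity. For $k>1$,
\[
\Vert\psi_{k}-\psi_{k-1}\Vert=(1-\theta)\Vert\sigma_{n}-\psi_{k-1}\Vert
\leq\frac{\eta_{k-1}}{4D}\cdot2D=\frac{\eta_{k-1}}{2}.
\]
This completes the construction.

By (c), the sequence $(\psi_{k})$ converges to a section $\psi$, and
$\Vert\psi-\psi_{k}\Vert\leq\eta_{k}$ for all $k$. So $\rho(\psi(N))\leq1$ by
(a). On the other hand, $\Vert N^{m}\Vert\leq\Vert\pi\Vert\Vert\psi(N)^{m}\Vert$
for all $m$, whence $\rho(\psi(N))\geq1$.
\end{proof}

\subsection{The commutativity theorem}

From now on $A$ is an arbitrary Banach algebra.

\begin{theorem}\label{main}
Suppose that every $a\in A$ with $\rho(a)=1$ is a Kreiss element. Then
$A/\Rad(A)$ is commutative. If, in addition, $A$ is unital or all elements of
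$A$ are Kreiss elements, then $A$ is commutative and semisimple.
\end{theorem}

\begin{proof}
Let $A_{0}$ be a separable closed subalgebra of $A$, and $R=\Rch(A_{0})$. We
show first that $R$ consists of quasinilpotents.

Assume that it does not. By Lemma \ref{elem}(i), all elements of $R$ of non-zero
spectral radius are Kreiss elements. So $\kappa$ is bounded on a non-empty open
subset of $R$ by Lemma \ref{baire}, and $R$ has no characters by Lemma
\ref{rad}. Apply Theorem \ref{lift} to $R$ and to $N=\{J\}$, where $J$ is the
matrix (\ref{jordan}). We get $y\in B\subset R$ with
\[
\rho(y)=1,\qquad\pi(y)=J.
\]
Extend $\pi$ to a unital homomorphism on $B^{1}$. For $\lambda>1$ it maps
$(\lambda-y)^{-1}$ to
\[
(\lambda-J)^{-1}=\begin{pmatrix}(\lambda-1)^{-1}&(\lambda-1)^{-2}\\
0&(\lambda-1)^{-1}\end{pmatrix}.
\]
Since $\pi$ is bounded, $(\lambda-1)\Vert(\lambda-y)^{-1}\Vert\to\infty$ as
$\lambda\downarrow1$. This contradicts the hypothesis.

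Now let $a,b,c\in A$ and $\mu\in\mathbb{C}$, and take for $A_{0}$ the closed
subalgebra generated by $a,b,c$. The element $(\mu+c)(ab-ba)$ belongs to
$\Rch(A_{0})$, so it is quasinilpotent. Thus the left ideal $A^{1}(ab-ba)$
consists of quasinilpotents, and
\[
ab-ba\in\Rad(A).
\]
This proves the first statement.

For the second one it is enough to show that each quasinilpotent $q\in A$ is
zero. If $q$ is a Kreiss element, this is Lemma \ref{elem}(ii). Suppose that $A$
has a unit $1_{A}$. The four elements $1_{A}+\omega q$, where $\omega^{4}=1$,
have spectral radius one. If $\mu\neq0$ and $|\arg\mu|\leq\pi/4$, then
$|1+\mu|-1\geq|\mu|/\sqrt{2}$. So the Kreiss condition at $\lambda=1+\mu$ shows
that the inverses
\[
(1_{A}-\omega\mu^{-1}q)^{-1}=\mu(\mu1_{A}-\omega q)^{-1},
\]
taken in $A$, are uniformly bounded. The numbers $\omega\mu^{-1}$ fill
$\mathbb{C}\setminus\{0\}$, and Liouville's theorem gives $q=0$.
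\end{proof}

\subsection{The Hirschfeld--\.Zelazko conjecture}

The conjecture is contained in the implication (i)$\Longrightarrow$(ii) below.

\begin{theorem}\label{hz}
For a Banach algebra $A$, the following are equivalent.
\begin{itemize}
\item[(i)] The norm and the spectral radius are equivalent on each closed
commutative subalgebra of $A$.
\item[(ii)] $A$ is commutative, and the Gelfand transform is a topological
isomorphism of $A$ onto a uniformly closed algebra of functions.
\item[(iii)] There is a constant $c$ such that
$\Vert M^{n}\Vert\leq c\rho(M)^{n}$ for every bounded set $M\subset A$ and every
$n\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Longrightarrow$(ii) Each $a\in A$ satisfies (\ref{pow}) with some $c$, so
it is a Kreiss element. By Theorem \ref{main}, $A$ is commutative. Now (i)
applies to $A$ itself and says that the Gelfand transform is bounded below.

(ii)$\Longrightarrow$(iii) The inequality (\ref{dom}) holds on $A$, and $\rho$
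is submultiplicative. Hence, for $a_{1},\dots,a_{n}\in M$,
\[
\Vert a_{1}\cdots a_{n}\Vert\leq c\rho(a_{1})\cdots\rho(a_{n})\leq c\rho(M)^{n}.
\]

(iii)$\Longrightarrow$(i) Take $M=\{a\}$ and $n=1$.
\end{proof}

To obtain commutativity we used (i) only for singly generated subalgebras. This
weaker condition does not imply the rest of (ii).

\begin{quotation}
{\small Let $A$ consist of the sequences $f=(f_{k})$ of functions in the disc
algebra such that $f_{k}(0)=0$ and
\[
\Vert f\Vert=\sup_{k}\left(\Vert f_{k}\Vert_{\infty}+k|f_{k}^{\prime}(0)|\right)<\infty.
\]
With coordinatewise operations it is a Banach algebra, and
$\rho(f)=\sup_{k}\Vert f_{k}\Vert_{\infty}$. Clearly (\ref{dom}) fails on $A$.
If $f\neq0$, then the range of some $f_{k}$ contains a disc
$|z|\leq\varepsilon$. For a polynomial $P$ with $P(0)=0$, Cauchy's inequality
gives $|P^{\prime}(0)|\leq\rho(P(f))/\varepsilon$, whence
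\[
\Vert P(f)\Vert\leq(1+\Vert f\Vert/\varepsilon)\,\rho(P(f)).
\]
So (\ref{dom}) holds on the closed subalgebra generated by $f$.}
\end{quotation}

\subsection{Applications to extremal norms and operator algebras}

Rota and Strang \cite{RS} showed that $\rho(M)$ is the infimum of the norms of
$M$ over all equivalent submultiplicative norms on $A$. In a noncommutative
algebra this infimum cannot always be attained, even for one-element sets.

\begin{corollary}
Every noncommutative Banach algebra $A$ has an element $a$ such that
$|a|>\rho(a)$ for each submultiplicative norm $|\cdot|$ on $A$ equivalent to the
given one.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, some $a\in A$ is not a Kreiss element. If $|a|=\rho(a)$
for an equivalent submultiplicative norm, then $|a^{n}|\leq\rho(a)^{n}$ for all
$n$, and (\ref{pow}) holds. This is impossible.
\end{proof}

An operator is called \textit{normaloid} if its norm equals its spectral
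radius. Normal, subnormal and hyponormal operators on a Hilbert space have this
property. In the last result the similarity may depend on the operator, and no
bound on it is assumed.

\begin{corollary}
Let $A$ be a norm-closed algebra of bounded operators on a Banach space. If each
operator in $A$ is similar to a normaloid operator, then $A$ is commutative.
\end{corollary}

\begin{proof}
If $a=sbs^{-1}$ and $\Vert b\Vert=\rho(b)$, then (\ref{pow}) holds with
$c=\Vert s\Vert\Vert s^{-1}\Vert$. So all elements of $A$ are Kreiss elements,
and Theorem \ref{main} applies.
\end{proof}

\end{document}
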